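\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\br#1{\left(#1\right)}
\def\av#1{\left\langle #1\right\rangle}
\def\eps{\varepsilon}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\title{\textbf{\scshape A sharp inequality for conformal welding}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\footnotetext{\textit{} }

\begin{abstract}
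We prove a sharp inequality between the derivative of a Riemann map $f$ and the derivative of its conformal welding. It determines exactly how much integrability passes from the welding to the map. For instance, a bi-Lipschitz welding forces $f'\in H^{1/2}$, and $1/2$ cannot be increased. For singular weldings of quasicircles, we bound the asymptotic variance of $\log f'$ by the codimension of the welding measure.
\end{abstract}

\pagestyle{plain}

\section{Introduction}

Let $\Gamma$ be a Jordan curve separating $0$ from $\infty$. Let $f\colon\D\to\Omega_+$ and $g\colon\hat\C\setminus\overline\D\to\Omega_-$ be conformal maps onto its two sides, with $f(0)=0$ and $g(\infty)=\infty$. The \emph{conformal welding} of $\Gamma$ is the circle homeomorphism $g^{-1}\circ f$, which we write as $e^{ix}\mapsto e^{i\phi(x)}$. Its derivative $\phi'$ is the density $d\omega_-/d\omega_+$ of one harmonic measure with respect to the other. The curve is a quasicircle exactly when $\phi$ is quasisymmetric, and in that case $\phi$ determines $f$ up to a constant factor, see \cite{aim}.

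Prause and Smirnov \cite{prause-smirnov}, continuing \cite{prause,smirnov}, estimated the compression of dimension by quasisymmetric maps, and used welding to tie it to the fine structure of harmonic measure. Their comparison passes through the maximal dilatation of a quasiconformal extension. It therefore relates two classes of maps, rather than a curve and its own welding. The extremal problems for conformal maps are now much better understood. Ivrii \cite{ivrii} showed that Smirnov's bound $1+k^2$ for the dimension of quasicircles is not attained for small $k$. Brennan's conjecture was proved by OpenAI \cite{openai}, and Binder, Ivrii, Prause and Smirnov \cite{bips} extended the argument to the bound $t^2/4$ for the integral means spectrum of bounded univalent maps, $-2\le t\le2$. The proofs in \cite{openai,bips} involve one side of the curve only.

What the welding says about an individual curve has been known mostly in qualitative form. It is singular if and only if the tangent points of $\Gamma$ have zero length \cite{bcgj}. If $\log\phi'$ is small in BMO, the curve is chord-arc \cite{david}. Without smallness, even a bi-Lipschitz welding may come from a non-rectifiable curve \cite{semmes}, or from one of dimension greater than one \cite{bishop}. For a quasicircle, $\log f'$ is in BMOA exactly when $d\phi$ is an $A_\infty$ weight \cite{astala-zinsmeister,bishop-jones}. This puts $f'$ in the Hardy space $H^t$ for some small $t$ depending on the weight.

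Our main result is a quantitative relation with best constant and best range of exponents. We write $\av{\cdot}$ for the mean over the unit circle, or over a period. Complex powers of $zf'/f$ are defined by the logarithm which vanishes at $0$. For $\tau\in\C$ and $q\in\R$ put
\begin{equation}\label{eq:Q}
Q(\tau,q):=\left|\frac\tau2+q\right|^2-q .
\end{equation}

\begin{thm}\label{thm:main}
If $Q(\tau,q)\le0$, then every analytic curve $\Gamma$ satisfies
\begin{equation}\label{eq:main}
\av{\,\left|\br{\frac{zf'}{f}}^{\tau}\right|\,(\phi')^{q}}\le1 .
\end{equation}
Apart from the trivial cases $(\tau,q)=(0,0)$ and $(0,1)$, equality holds only for circles centered at $0$. If $Q(\tau,q)>0$, the left side is unbounded as $\Gamma$ varies.
\end{thm}

For real exponents the inequality is symmetric in the two sides. Let $k_\pm$ be the densities of $\omega_\pm$ with respect to $d\ell=|dw|/|w|$. Taking $\tau=2ab$ and $q=b^2$ gives
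\[
\int_\Gamma k_+^{\,a^2}\,k_-^{\,b^2}\,d\ell\le(2\pi)^{2ab},\qquad a,b\in\R,\quad a+b=1 .
\]
Thus $\int(k_+k_-)^{1/4}d\ell\le\sqrt{2\pi}$ however long the curve is, whereas the Cauchy--Schwarz inequality only controls the exponent $1/2$.

Theorem \ref{thm:main} settles how much integrability the Riemann map inherits from the welding. Below, $\phi'$ is the derivative almost everywhere.

\begin{thm}\label{thm:hardy}
Let $\Gamma$ be a quasicircle, $t\in\C$ and $0<s<\infty$. Then
\begin{align}
\left\|(zf'/f)^t\right\|_{H^1}&\le\av{(\phi')^{-s}}
&&\text{if }\ |t|+|t+2s|\le2\sqrt{s^2+s},\label{eq:ellipse}\\
\left\|(zf'/f)^t\right\|_{H^1}&\le\|1/\phi'\|_\infty^{|t|/2}
&&\text{if }\ |t|+\Re t\le1,\label{eq:parabola}\\
\left\|\log(zf'/f)\right\|_{H^2}^2&\le\av{\log(1/\phi')}.\label{eq:entropy}
\end{align}
Both ranges of $t$ are optimal. For every $t$ outside the ellipse in \eqref{eq:ellipse} there is a quasicircle with $1/\phi'\in L^s$ and $(f')^t\notin H^1$. For every $t$ outside the parabola in \eqref{eq:parabola} there is one with bi-Lipschitz welding and $(f')^t\notin H^1$.
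\end{thm}

In particular, a bi-Lipschitz welding gives $f'\in H^{1/2}$ whatever its constant, and no larger exponent works for all such weldings. The right side of \eqref{eq:entropy} is the relative entropy of $\omega_+$ with respect to $\omega_-$.

For a fractal curve this entropy is infinite, and the natural quantities are rates of growth. These are the \emph{asymptotic variance} and the \emph{dimension of the welding measure},
\[
\sigma^2(f):=\limsup_{r\to1}\frac{\av{|\log f'(rz)|^2}}{\log\frac1{1-r}},
\qquad
\delta(\phi):=\inf\{\dim\phi(E)\colon E\text{ Borel},\ |E|>0\}.
\]

\begin{thm}\label{thm:variance}
Every quasicircle satisfies $\ \sigma^2(f)+\delta(\phi)\le1$.
\end{thm}

The method of \cite{openai,bips} gives $\sigma^2\le1$, and Hedenmalm \cite{hedenmalm} has lowered this to a universal constant less than one. Theorem \ref{thm:variance} bounds $\sigma^2$ by a quantity attached to the given curve. Combined with the estimate $\delta\ge1-k^2$ of \cite{prause,prause-smirnov} for $k$-quasisymmetric maps, it gives $\sigma^2\le k^2$. Near the circle, $\sigma^2$ and $1-\delta$ agree to second order along quasi-Fuchsian deformations, by McMullen's formulas \cite{mcmullen}.

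Section 2 proves the inequalities of Theorems \ref{thm:main} and \ref{thm:hardy}, and Section 3 shows that they are optimal. In Section 4 we turn to multifractal spectra and prove Theorem \ref{thm:variance}. Our motivation was a conjecture on the two-sided spectrum of harmonic measure, stated at the end of that section. We obtain it only in limiting cases.

\section{Monotonicity along level curves}

We work in logarithmic coordinates. Define $F$ on the upper half-plane $\HH_+$ and $G$ on the lower half-plane $\HH_-$ by
\[
e^{iF(z)}=f(e^{iz}),\qquad e^{iG(\zeta)}=g(e^{i\zeta}),\qquad z=x+iy,\quad\zeta=\xi+i\eta .
\]
Both maps are univalent and commute with the translation by $2\pi$, and $F=G\circ\phi$ on $\R$. The derivative $F'$ is the function $zf'/f$ in the new variable, and $\log F'$ has mean zero on each horizontal line. From now on $\Gamma$ and $\Omega_\pm$ denote the lifted curve and domains. Area integrals of periodic functions are taken over one period, unless stated otherwise.

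For $y>0$ let $G_y$ be the corresponding map of $\HH_-$ onto the domain below the level curve $F(\R+iy)$. We normalize it so that $G_y(\zeta)-\zeta$ has a purely imaginary limit as $\eta\to-\infty$. The welding $\phi_y$ of the level curve is given by
\begin{equation}\label{eq:weld}
F(x+iy)=G_y(\phi_y(x)).
\end{equation}
The level curves are analytic and depend analytically on $y$, so $G_y(\zeta)$ is smooth in $(y,\zeta)$ up to the boundary. Energies of level curves are used in a similar spirit by Viklund and Wang \cite{viklund-wang}. The inequality \eqref{eq:main} comes from the following identity.

\begin{prop}\label{prop:flow}
Let $I(y)=\av{|F'(x+iy)^\tau|\,\phi_y'(x)^q}$. On $\HH_-$ put
\[
p=\frac{\partial_yG_y}{iG_y'},\qquad a=\Re p,\qquad \alpha=\frac{p'}a,\qquad N=\frac{G_y''}{G_y'},\qquad m=\left|(G_y')^\tau\right|a^{\Re\tau+q}.
\]
Then $a>0$, and
\begin{equation}\label{eq:flow}
I'(y)=\frac1{2\pi}\int_{\HH_-}\br{|\tau|^2\left|N+\frac\alpha2\right|^2-Q(\tau,q)\,|\alpha|^2}m\,dA .
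\end{equation}
\end{prop}

\begin{proof}
Differentiating \eqref{eq:weld} in $x$ and in $y$, we find at the point $\xi=\phi_y(x)$ that
\begin{equation}\label{eq:boundary}
F'(x+iy)=G_y'(\xi)\,\phi_y'(x),\qquad p(\xi)=\phi_y'(x)+i\,\partial_y\phi_y(x).
\end{equation}
The function $p$ is holomorphic, periodic and bounded, so $a$ is the harmonic extension of its positive boundary values $\phi_y'$. Hence $m$ is bounded, while $\alpha$ and $N$ decay exponentially as $\eta\to-\infty$. On the boundary
\[
\log F'=\log G_y'+\log a .
\]
Here $\log G_y'$ vanishes at $-i\infty$. The branches agree for large $y$, and so for all $y$ by continuity. Thus the integrand of $I(y)$ equals $m(\xi)$.

Since $\partial_x=a\,\partial_\xi$, the relations \eqref{eq:boundary} give
\[
\partial_y\log F'=i\,\partial_x\log F'=ia\,(N+\Re\alpha),
\qquad
\partial_y\log\phi_y'=\Im p'=a\Im\alpha .
\]
Set $\kappa=q-i\Im\tau$ and $d=q+\Re\tau$, so that $d-\kappa=\tau$. Using $d\xi=a\,dx$ and then Green's formula, we obtain
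\[
2\pi I'(y)=\Im\int_0^{2\pi}m\,(\kappa\alpha-\tau N)\,d\xi
=2\Re\int_{\HH_-}\bar\partial\big(m\,(\tau N-\kappa\alpha)\big)\,dA .
\]
Now $\bar\partial N=0$, $\ 2\bar\partial\alpha=-|\alpha|^2$ and $2\bar\partial\log m=\overline{\tau N}+d\bar\alpha$. The last integrand, divided by $m$, is therefore
\begin{align*}
\Re\Big((\overline{\tau N}+d\bar\alpha)(\tau N-\kappa\alpha)+\kappa|\alpha|^2\Big)
&=|\tau|^2|N|^2+|\tau|^2\Re(\overline N\alpha)+q(1-d)|\alpha|^2\\
&=|\tau|^2\left|N+\frac\alpha2\right|^2-\br{\frac{|\tau|^2}4-q(1-d)}|\alpha|^2 .
\end{align*}
The last bracket is $Q(\tau,q)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and of the case of equality]
As $y\to\infty$ the level curves become flat, so $I(y)\to1$. If $Q\le0$, then $I$ is nondecreasing by \eqref{eq:flow}. For an analytic curve $I$ is continuous up to $y=0$, and we get $I(0)\le1$.

Suppose that $I(0)=1$, so that $I'$ vanishes. If $Q<0$, then $\alpha=0$. If $Q=0$, then $\tau\neq0$ outside the trivial cases, so $\alpha=-2N$ is holomorphic and $|\alpha|^2=-2\bar\partial\alpha=0$ again. Hence $a$ is constant and $\phi_y$ is a translation. The two maps in \eqref{eq:weld} then glue to a univalent entire function, which is affine. So the lifted curve is a horizontal line.
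\end{proof}

\begin{proof}[Proof of \eqref{eq:ellipse}--\eqref{eq:entropy}]
Assume first that $\Gamma$ is analytic. For real $\lambda$ we have
\begin{align}
4Q\big((1+\lambda)t,\lambda s\big)&=\big(|t|-\lambda|t+2s|\big)^2+\lambda\Big(\big(|t|+|t+2s|\big)^2-4(s^2+s)\Big),\label{eq:id1}\\
4Q(t,\lambda)&=\big(|t|-2\lambda\big)^2+4\lambda\big(|t|+\Re t-1\big).\label{eq:id2}
\end{align}
If $t$ satisfies the condition in \eqref{eq:ellipse}, then \eqref{eq:id1} is nonpositive for some $\lambda\ge0$. Indeed, take $\lambda=|t|/|t+2s|$, or $\lambda=s$ when $t=-2s$. H\"older's inequality and \eqref{eq:main} give
\begin{equation}\label{eq:holder}
\av{|(F')^t|}\le\av{|(F')^{(1+\lambda)t}|\,(\phi')^{\lambda s}}^{\frac1{1+\lambda}}\av{(\phi')^{-s}}^{\frac\lambda{1+\lambda}}\le\av{(\phi')^{-s}}^{\frac\lambda{1+\lambda}} .
\end{equation}
As $\av{(\phi')^{-s}}\ge1$, this proves \eqref{eq:ellipse}. By \eqref{eq:id2}, the estimate \eqref{eq:parabola} follows from \eqref{eq:main} with $\tau=t$ and $q=|t|/2$.

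For \eqref{eq:entropy} take $\tau=2b(1-b)$ and $q=b^2$ with $b$ real and small. The means of $\log F'$ and $(\log F')^2$ vanish, so the left side of \eqref{eq:main} is
\[
1+b^2\av{|\log F'|^2+\log\phi'}+O(b^3).
\]

For a general quasicircle, let $\phi_j$ be the convolutions of $\phi$ with Gaussian kernels of shrinking width. They are analytic diffeomorphisms, hence weldings of analytic curves. They are also uniformly quasisymmetric, because the Beurling--Ahlfors condition consists of linear inequalities invariant under translation. By Jensen's inequality, replacing $\phi$ by $\phi_j$ does not increase the right sides of \eqref{eq:ellipse}--\eqref{eq:entropy}. By compactness of quasiconformal maps and uniqueness of welding, $F_j'\to F'$ locally uniformly in $\HH_+$. The means of $|(F_j')^t|$ and $|\log F_j'|^2$ on a horizontal line are at most their means on $\R$, by subharmonicity. So the three estimates pass to the limit.
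\end{proof}

\section{Sharpness}

The examples are built by adding small waves of rapidly increasing frequency. We damp the amplitude wherever a chosen combination of $\log F'$ and $\log\phi'$ threatens to become large. Bishop's example \cite{bishop} also rests on repeated perturbations which keep the two harmonic measures comparable.

For an analytic curve write
\[
u=\log F',\quad v=\log\phi'\quad\text{on }\R,\qquad\qquad \|F\|=\sup_{\HH_+}\,y\,|F''/F'| .
\]
A single wave is the map $M_c(z)=z-ice^{iz}$ with $|c|\le1/4$, which is univalent for $y>-1$. Let $u_c=\log(1+ce^{ix})$ and $v_c$ be its two functions. They are smooth in $(c,x)$. The exterior map is $\zeta-i\bar ce^{-i\zeta}+O(|c|^2)$, so $v_c=2\Re(ce^{ix})+O(|c|^2)$. Together with $\av{u_c}=0$ and $\av{e^{v_c}}=1$, this gives
\begin{equation}\label{eq:wave}
\av{|e^{\tau u_c}|\,e^{qv_c}}=1+Q(\tau,q)\,|c|^2+O(|c|^3).
\end{equation}

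\begin{lem}\label{lem:step}
Let $F$ correspond to an analytic curve, and let $c$ be a trigonometric polynomial with $|c|\le1/4$ on $\R$. Put $F_n=F\circ m_n$, where $m_n(z)=z-\frac inc(z)e^{inz}$. For large $n$ the map $F_n$ corresponds to an analytic curve, and $F_n\to F$ uniformly. Moreover $\limsup\|F_n\|\le\max\{\|F\|,\max_\R|c|\}$, and uniformly on $\R$
\[
\log F_n'(x)=u(x)+u_{c(x)}(nx)+o(1),\qquad
\log\phi_n'(x)=v(x)+v_{c(x)}(nx)+o(1),
\]
where $\phi_n$ is the welding of the new curve.
\end{lem}

\begin{proof}
On the half-plane $y>-1/n$ the maximum principle gives $|m_n'-1|\le e/4+o(1)$ and $|m_n-z|\le1/n$. So $F_n$ is univalent there, and the formula for $\log F_n'$ follows from the chain rule. Next,
\[
\frac{F_n''}{F_n'}=\frac{F''}{F'}(m_n)\,m_n'+\frac{m_n''}{m_n'} .
\]
Multiply this by $y$. For $y\le n^{-1/2}$ the first term is $o(1)$ and the second is at most $\frac4{3e}\max|c|+o(1)$. For $y\ge n^{-1/2}$ the difference $m_n-z$ is exponentially small with its derivatives, and the sum is at most $\|F\|+o(1)$.

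It remains to find $\phi_n'$. Let $U=-\Im G^{-1}$, and let $U_n$ be the same function for the new curve. The function $U$ extends harmonically across $\Gamma$ and is $O(1/n)$ on the new curve. By the maximum principle, $|U_n-U|\le C/n$ below that curve.

Take any sequence with $x_n\to x_0$ and $e^{inx_n}\to e^{i\theta}$, and set $c_0=c(x_0)e^{i\theta}$. The rescaled maps $\mu_n(w)=n\big(m_n(x_n+w/n)-x_n\big)$ converge to $M_{c_0}$ locally uniformly. The functions
\[
\tilde U_n(w)=n\,U_n\big(F(x_n+w/n)\big)
\]
are harmonic below $\mu_n(\R)$ on any fixed compact set, and vanish on $\mu_n(\R)$. Since $G^{-1}\circ F$ is the analytic extension of $\phi$, they satisfy $|\tilde U_n(w)+\phi'(x_0)\Im w|\le C+o(1)$ there. By Schwarz reflection, a subsequence converges with its derivatives up to the boundary.

The limit is harmonic below $M_{c_0}(\R)$, vanishes on this curve, and differs from $-\phi'(x_0)\Im w$ by a bounded function. So it equals $\phi'(x_0)$ times the function $U$ of the curve $M_{c_0}(\R)$. The normal derivative of $\tilde U_n\circ\mu_n$ at $0$ is $\phi_n'(x_n)$. Hence
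\[
\log\phi_n'(x_n)\to v(x_0)+v_{c_0}(0)=v(x_0)+v_{c(x_0)}(\theta).
\]
Every sequence has a subsequence of this kind, so the convergence is uniform.
\end{proof}

\begin{prop}\label{prop:example}
Let $t,\tau_0\in\C$ and $q_0\in\R$. Assume that $\tau_0+2q_0\ne0$ and that
\[
Q(t+\lambda\tau_0,\lambda q_0)>0\qquad\text{for all }\lambda\in\R .
\]
Then there are $R<\infty$ and analytic curves with $|\Re(\tau_0\log F_j')+q_0\log\phi_j'|<R$ on $\R$, such that $F_j$ and $\phi_j$ converge to the map and the welding of a quasicircle with $(f')^t\notin H^1$.
\end{prop}

\begin{proof}
Write $Q(t+\lambda\tau_0,\lambda q_0)=b_2\lambda^2+b_1\lambda+b_0$. Then $b_2>0$, and we can choose $\omega>0$ so small that $b:=b_0-b_1^2/(4b_2)-b_2\omega^2$ is positive. The function
\[
\psi(Z)=e^{-b_1Z/(2b_2)}\cos\omega Z
\]
solves $b_2\psi''+b_1\psi'+b_0\psi=b\psi$. It is positive on $(-R,R)$, where $R=\pi/(2\omega)$, and vanishes at $\pm R$.

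Put $Z_c=\Re(\tau_0u_c)+q_0v_c$. By Taylor's formula, the mean $\av{|e^{tu_c}|\psi(Z+Z_c)}$ is, up to $O(|c|^3)$, a second order operator with constant coefficients applied to $\psi$. Its action on exponentials is given by \eqref{eq:wave}. Therefore, uniformly for $|Z|\le R$,
\[
\av{|e^{tu_c}|\,\psi(Z+Z_c)}=\psi(Z)+b\,|c|^2\psi(Z)+O(|c|^3).
\]
Take the amplitude $c=\eps\psi(Z)$. If $\eps$ is small enough, then for all $|Z|<R$ we have $c\le1/8$, and
\begin{equation}\label{eq:gain}
|Z_c|\le\tfrac12(R-|Z|),\qquad
\av{|e^{tu_c}|\,\psi(Z+Z_c)}\ge\psi(Z)+\tfrac12b\eps^2\psi(Z)^3 .
\end{equation}

We construct $F_j$ by induction, starting from the identity, so that $\|F_j\|<1/4$ and the function $Z^j=\Re(\tau_0\log F_j')+q_0\log\phi_j'$ takes values in $(-R,R)$. Let
\[
S_j=\av{|(F_j')^t|\,\psi(Z^j)},\qquad T_j=\av{|(F_j')^t|}.
\]
Apply Lemma \ref{lem:step} to $F_j$, with $c(x)$ a close uniform approximation of $\eps\psi(Z^j(x))$ and with $n$ large. The pair $(x,nx)$ becomes equidistributed on the torus. So \eqref{eq:gain} yields a map $F_{j+1}$ with both required properties and with
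\[
S_{j+1}-S_j\ge\tfrac14b\eps^2\av{|(F_j')^t|\,\psi(Z^j)^3}\ge\tfrac14b\eps^2\,S_j^3/T_j^2 ,
\]
where we used H\"older's inequality. Since $S_0=1$ and $S_j\le T_j\max_{[-R,R]}\psi$, the sequence $T_j$ is unbounded.

At each step fix $y_j>0$ such that $\av{|F_j'(x+iy_j)^t|}>T_j/2$. Take the later frequencies so large that $F_j$ converges uniformly to a map $F$ with $\av{|F'(x+iy_j)^t|}\ge T_j/3$ for all $j$. Then $(zf'/f)^t\notin H^1$.

Finally, Becker's formula $F_j(\bar z)+(z-\bar z)F_j'(\bar z)$ extends $F_j$ to a proper local homeomorphism of $\C$, and so to a homeomorphism. The extension commutes with the translation by $2\pi$, and its dilatation is at most $2\|F_j\|<1/2$. By compactness the limit curve is a quasicircle, and the normalized weldings converge. As $\log(f/z)$ is bounded, $(f')^t\notin H^1$.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{thm:main} and \ref{thm:hardy}]
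If $Q(\tau,q)>0$, fix a constant $c$ for which the mean in \eqref{eq:wave} exceeds $1$. Each application of Lemma \ref{lem:step} multiplies the left side of \eqref{eq:main} by a factor as close to this mean as we wish. So the left side is unbounded.

If $|t|+\Re t>1$, then $Q(t,\lambda)>0$ for $\lambda\ge0$ by \eqref{eq:id2}, and for $\lambda<0$ by \eqref{eq:Q}. Proposition \ref{prop:example} with $(\tau_0,q_0)=(0,1)$ gives a curve with bi-Lipschitz welding and $(f')^t\notin H^1$.

Now let $t$ lie outside the ellipse, and write $t=Lt_0$ with $L>1$ and $t_0$ on the ellipse. We claim that $Q(t+\lambda t_0,\lambda s)>0$ for all real $\lambda$. For $\lambda\le0$ this is clear. For $q>0$ we have $Q(L\tau,Lq)>L^2Q(\tau,q)$. So for $\lambda>0$
\[
Q(t+\lambda t_0,\lambda s)>L^2\,Q\big((1+\lambda/L)t_0,\lambda s/L\big)\ge0
\]
by \eqref{eq:id1}. Apply Proposition \ref{prop:example} with $(\tau_0,q_0)=(t_0,s)$. With $\lambda_0=|t_0|/|t_0+2s|$, the bound $|Z^j|<R$ and \eqref{eq:main} give
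\[
\av{(\phi_j')^{-s}}\le e^{(1+\lambda_0)R}\av{|(F_j')^{(1+\lambda_0)t_0}|\,(\phi_j')^{\lambda_0s}}\le e^{(1+\lambda_0)R}.
\]
By Jensen's inequality the same bound holds for the difference quotients of $\phi_j$, and hence for those of $\phi$. Fatou's lemma shows that $1/\phi'\in L^s$.
\end{proof}

\section{Multifractal spectra}

In this section $\Gamma$ is a quasicircle, and constants may depend on it. We extend $F$ to a quasiconformal map of $\C$ which commutes with the translation by $2\pi$. We freely use the Koebe distortion theorem and the quasisymmetry of quasiconformal maps of the plane, see \cite{aim}.

\subsection*{Spectra of a curve and of its welding}

The \emph{integral means spectra} $\beta_f(t)$ and $\beta_\phi(s)$ are the upper limits, as $y\to0$, of
\[
\frac{\log\av{|F'(x+iy)^t|}}{\log(1/y)}\qquad\text{and}\qquad
\frac{\log\av{(\Delta_y\phi)^s}}{\log(1/y)},\qquad
\Delta_y\phi(x):=\frac{\phi(x+y)-\phi(x)}y .
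\]
In \cite{prause-smirnov} their suprema over classes of maps are studied. Here we compare them for each curve.

\begin{cor}\label{cor:spectra}
If $Q(\tau,q)\le0$, then
\begin{equation}\label{eq:discrete}
\av{|F'(x+iy)^\tau|\,(\Delta_y\phi)^q}\le C,\qquad 0<y\le1 .
\end{equation}
Consequently, $\beta_f(t)\le\frac\lambda{1+\lambda}\,\beta_\phi(-s)$ whenever $s,\lambda>0$ and $Q((1+\lambda)t,\lambda s)\le0$.
\end{cor}

\begin{proof}
Let $G_0=G$. The map $h_y=G_y^{-1}\circ F$ sends $\{\Im z<y\}$ onto $\HH_-$, and extends by reflection to a quasiconformal map of $\C$ with dilatation bounded independently of $y$. It is conformal in the disk of radius $y$ about $x+iy$, and $|h_y'(x+iy)|=\phi_y'(x)$. Green's function increases with the domain, so $|\Im h_y|\ge|\Im h_0|$ on $\HH_-$. Hence
\[
y\,\phi_y'(x)\gtrsim|h_y(x+iy)-h_y(x-iy)|\ge|\Im h_0(x-iy)|\gtrsim\phi(x+y)-\phi(x).
\]
The condition $Q\le0$ forces $q\ge0$, so \eqref{eq:discrete} follows from $I(y)\le1$. The second claim follows as in \eqref{eq:holder}.
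\end{proof}

\subsection*{Asymptotic variance}

For $0<\eps<1/2$ put
\[
\rho(y)=\frac{y^2}{(y+\eps)(y+1)},\qquad
V_w(z)=\frac{\rho(y)}{|F(z)-w|^2},\qquad
W(w)=\sup_{z\in\HH_+}V_w(z).
\]
The first lemma is the count of critical points from \cite{openai,bips}, with a tapered weight as in \cite{hedenmalm}. Our only change is to keep the contribution of $w\in\Omega_-$. The new step is the second lemma, which bounds this contribution from below in terms of the welding.

\begin{lem}\label{lem:morse}
We have
\[
\frac2\pi\int_{\HH_+}\rho\,\left|\frac{F''}{F'}\right|^2dA+\frac2\pi\int_{\Omega_-}W\,dA\le\log\frac1\eps+O(1).
\]
\end{lem}

\begin{proof}
The function
\[
\frac{\rho'}\rho=\frac1y\br{\frac\eps{y+\eps}+\frac1{y+1}}
\]
has negative derivative, so $\log V_w$ is strictly superharmonic. It has one pole if $w\in\Omega_+$ and none if $w\in\Omega_-$. Put $r=\rho/\rho'$ and $\Xi=F-2irF'$. Then
\[
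\partial\log V_w=\frac{\Xi-w}{2ir\,(F-w)} .
\]
So the critical points of $V_w$ are the solutions of $\Xi(z)=w$. At such a point the Hessian determinant of $\log V_w$ has the sign opposite to that of the Jacobian $J_\Xi$.

We have $\Xi-F\to0$ as $y\to0$, and $\Xi\to\infty$ as $z\to\infty$. By Sard's theorem, for almost every $w$ there are finitely many critical points, each a nondegenerate maximum or saddle. For $w\notin\Gamma$ the sets $\{V_w>h\}$, $h>0$, are relatively compact in $\HH_+$. By the minimum principle their components are simply connected. At a regular height $h$, the index theorem gives
\[
\#\{\text{maxima above }h\}-\#\{\text{saddles above }h\}=\#\{\text{components}\}-\#\{\text{poles}\}.
\]
The right side is nonnegative, and it is at least $1$ if $w\in\Omega_-$ and $h<W(w)$. Integrate in $h$ and then in $w$. By the area formula,
\begin{equation}\label{eq:signed}
\int_{\Omega_-}W\,dA\le-\int_{\HH_+}V_{\Xi(z)}(z)\,J_\Xi(z)\,dA
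=\int_{\HH_+}\frac\rho{4r^2}\br{(r')^2-\left|1-r'-2ir\frac{F''}{F'}\right|^2}dA .
\end{equation}
The last integral converges absolutely, since $yF''/F'$ is bounded and decays exponentially as $y\to\infty$.

The function $F''/F'$ has mean zero on horizontal lines, so the cross term in \eqref{eq:signed} drops out. Since $\rho'$ vanishes at $0$ and at $\infty$, integration by parts gives
\[
\int_0^\infty\frac{\rho\,(2r'-1)}{r^2}\,dy=\int_0^\infty\frac{(\rho')^2}\rho\,dy
\le\int_0^\infty\br{1+\frac{3\eps}{y+\eps}}\frac{dy}{(y+\eps)(y+1)}
\le\log\frac1\eps+O(1).
\]
Substituting this in \eqref{eq:signed} proves the lemma.
\end{proof}

\begin{lem}\label{lem:lower}
We have $\ \displaystyle\frac2\pi\int_{\Omega_-}W\,dA\ge\big(\delta(\phi)-o(1)\big)\log\frac1\eps\ $ as $\eps\to0$.
\end{lem}

\begin{proof}
We pair the two sides of the curve by an explicit extension of $\phi^{-1}$. Let $\nu=d\phi^{-1}$, a periodic measure on $\R$. For $\zeta=\xi+i\eta\in\HH_+$ and $x\in\R$ write $\theta=\arg(\zeta-x)\in(0,\pi)$. Integrating over the whole line, define
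\[
H(\zeta)=X+iY:=\phi^{-1}(\xi)+\frac1\pi\int_\R\big(\pi\mathbf 1_{x>\xi}-\theta+e^{i\theta}\sin\theta\big)\,d\nu(x).
\]
The real part of the integrand is $O(\sin^3\theta)$ and its imaginary part is $\sin^2\theta$. Hence
\begin{equation}\label{eq:near}
|H(\zeta)-\phi^{-1}(\xi)|\lesssim Y,\qquad \nu([\xi,\xi+\eta])\lesssim Y .
\end{equation}
When $H$ is differentiated, the indicator cancels the term $\phi^{-1}(\xi)$, as one sees by truncating $\nu$ to a long interval. We get
\[
\partial H=\frac Y\eta,\qquad
\bar\partial H=-\frac1{\pi\eta}\int_\R e^{2i\theta}\sin^2\theta\,d\nu .
\]
So $H$ has positive Jacobian. Also $\partial_\eta Y>0$, and $Y$ runs from $0$ to $\infty$ on each vertical line. Thus every level set of $Y$ is a periodic graph, along which $X$ is increasing and gains $2\pi$ per period.

Consider the periodic function
\[
D(\zeta)=F(H(\zeta))-G(\bar\zeta).
\]
It does not vanish, since it joins points on opposite sides of $\Gamma$. Its imaginary part is positive for large $\eta$, so $\log D$ is periodic as well. For $Y\le1$ we have
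\begin{equation}\label{eq:D}
|D|\asymp Y\,|F'(H)| .
\end{equation}
The lower bound is the Koebe theorem. For the upper bound, quasisymmetry and \eqref{eq:near} place $F^{-1}(G(\bar\zeta))$ within distance $CY$ of $H(\zeta)$, and we then use the quasisymmetry of $F$.

Fix a small $\kappa>0$ and let $\mathcal R=\{\eps/\kappa<Y<\kappa\}$. Since $F$ is holomorphic in $\HH_+$,
\[
dH\wedge d\log D=-\frac Y\eta\,\frac{G'(\bar\zeta)}{D}\,d\zeta\wedge d\bar\zeta .
\]
Apply Stokes' theorem on one period of $\mathcal R$. On the two boundary curves $dH=dX$, and $\log|F'(H)|$ has mean zero with respect to $dX$. So \eqref{eq:D} gives
\[
2\int_{\mathcal R}\frac Y\eta\,\frac{|G'(\bar\zeta)|}{|D|}\,dA\ge2\pi\log\frac1\eps-C_\kappa .
\]
On $\mathcal R$ we have $Y\le(1+\kappa)^2\rho(Y)$, and therefore $Y/|D|^2\le(1+\kappa)^2\,W(G(\bar\zeta))$. By the Cauchy--Schwarz inequality, for small $\eps$,
\begin{equation}\label{eq:cs}
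\br{2\pi\log\frac1\eps-C_\kappa}^2\le4(1+\kappa)^2\int_{\Omega_-}W\,dA\ \int_{\mathcal R}\frac Y{\eta^2}\,dA .
\end{equation}

It remains to estimate the last factor. By periodicity it equals
\[
\int_0^{2\pi}L_\eps(x)\,d\nu(x),\qquad L_\eps(x):=\frac1\pi\int\frac{dA(\zeta)}{|\zeta-x|^2},
\]
where the inner integral extends over all periods of $\mathcal R$. Fix $0<\gamma<\delta(\phi)$. The number $\delta(\phi)\le1$ is the essential infimum of the lower local dimension of $\nu$, see \cite[Chapter 10]{falconer}. So for $\nu$-almost every $x$ we have $\nu([x-R,x+R])=O(R^\gamma)$ as $R\to0$. Summing over dyadic distances, we get $Y(x+iR)\le C_xR^\gamma$ for $R\le1$.

A comparison of the kernels shows that $Y(\zeta)\le5\,Y(x+i|\zeta-x|)$. Hence $\mathcal R$ stays at distance at least $c_x\eps^{1/\gamma}$ from $x$. As $\eta$ is bounded on $\mathcal R$, this gives
\[
L_\eps(x)\le\frac1\gamma\log\frac1\eps+O_x(1).
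\]
Since $\phi^{-1}$ is H\"older continuous, the same argument also gives $L_\eps\le C\log(1/\eps)$ uniformly in $x$. By Fatou's lemma, the last factor in \eqref{eq:cs} is at most $(2\pi/\gamma+o(1))\log(1/\eps)$. Now let $\kappa\to0$ and $\gamma\to\delta(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variance}]
As $\log(f/z)$ is bounded, we may compute $\sigma^2(f)$ from $\log F'$. Parseval's identity and the inequality $y-\eps\le\rho(y)+y^2$ give
\[
\av{|\log F'(x+i\eps)|^2}=\frac2\pi\int_{y>\eps}(y-\eps)\left|\frac{F''}{F'}\right|^2dA
\le\frac2\pi\int_{\HH_+}\rho\,\left|\frac{F''}{F'}\right|^2dA+O(1).
\]
By Lemmas \ref{lem:morse} and \ref{lem:lower}, the right side is at most $(1-\delta(\phi)+o(1))\log(1/\eps)$.
\end{proof}

\subsection*{The two-sided spectrum}

Fix $\gamma_0,\gamma_1>0$. Let $E\subset\R$ be a set of positive dimension such that, for $x\in E$ and $y\to0$,
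\[
|F(x+y)-F(x)|=y^{\gamma_0+o(1)},\qquad \phi(x+y)-\phi(x)=y^{\gamma_1+o(1)} .
\]
Three dimensions are attached to it:
\[
d_+=\dim E,\qquad d=\dim F(E)=d_+/\gamma_0,\qquad d_-=\dim\phi(E)=d_+/\gamma_1 .
\]
The following statement is a reformulation of a conjecture which we recall from lectures of Smirnov on joint work with Astala and Prause. We know of no published source.

\begin{conj}\label{conj:two}
$(1-d)^2\le(1-d_+)(1-d_-)$.
\end{conj}

Counting intervals in \eqref{eq:discrete} gives $d_+\le1+\tau(\gamma_0-1)+q(\gamma_1-1)$ for real $\tau$ with $Q(\tau,q)\le0$. For $\tau=2ab$, $q=b^2$ and $a+b=1$ this reads
\[
a^2\br{\frac1{d_+}-1}+2ab\br{\frac1d-1}+b^2\br{\frac1{d_-}-1}\ge0 .
\]
The quadratic form is thus nonnegative, and so
\begin{equation}\label{eq:two}
(1-d)^2\le\frac{d^2}{d_+d_-}\,(1-d_+)(1-d_-).
\end{equation}
The extra factor tends to $1$ as $d_\pm\to1$, so Conjecture \ref{conj:two} holds asymptotically in this limit, uniformly over all quasicircles.

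\begin{rem}
We have not been able to remove the extra factor in \eqref{eq:two}. Theorem \ref{thm:variance} is evidence that it can be removed. Formally, as $d_+\to1$ along the sets which realize the integral means of $f'$, the ratio $(1-d)^2/(1-d_+)$ tends to $\sigma^2(f)$ and $d_-$ tends to $\delta(\phi)$. In this limit \eqref{eq:two} gives only $\sigma^2\le1/\delta-1$. The conjecture predicts $\sigma^2\le1-\delta$, which is the bound proved above.
\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{aim}
K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{astala-zinsmeister}
K.~Astala and M.~Zinsmeister, Teichm\"uller spaces and BMOA, \emph{Math. Ann.} 289 (1991), 613--625.

\bibitem{bips}
I.~Binder, O.~Ivrii, I.~Prause and S.~Smirnov, Brennan's conjecture and the universal integral means spectrum, arXiv:2610.23853.

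\bibitem{bishop}
C.~J.~Bishop, A counterexample in conformal welding concerning Hausdorff dimension, \emph{Michigan Math. J.} 35 (1988), 151--159.

\bibitem{bcgj}
C.~J.~Bishop, L.~Carleson, J.~B.~Garnett and P.~W.~Jones, Harmonic measures supported on curves, \emph{Pacific J. Math.} 138 (1989), 233--236.

\bibitem{bishop-jones}
C.~J.~Bishop and P.~W.~Jones, Harmonic measure, $L^2$ estimates and the Schwarzian derivative, \emph{J. Anal. Math.} 62 (1994), 77--113.

\bibitem{david}
G.~David, Courbes corde-arc et espaces de Hardy g\'en\'eralis\'es, \emph{Ann. Inst. Fourier} 32 (1982), 227--239.

\bibitem{falconer}
K.~Falconer, \emph{Techniques in fractal geometry}, Wiley, 1997.

\bibitem{hedenmalm}
H.~Hedenmalm, Geometric folding and maximal asymptotic variance, arXiv:2611.09697.

\bibitem{ivrii}
O.~Ivrii, Quasicircles of dimension $1+k^2$ do not exist, arXiv:1511.07240.

\bibitem{mcmullen}
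C.~T.~McMullen, Thermodynamics, dimension and the Weil--Petersson metric, \emph{Invent. Math.} 173 (2008), 365--425.

\bibitem{openai}
OpenAI, Brennan's conjecture and sharp inverse-square integral means, preprint, 2026, github.com/openai/math.

\bibitem{prause}
I.~Prause, A remark on quasiconformal dimension distortion on the line, \emph{Ann. Acad. Sci. Fenn. Math.} 32 (2007), 341--352.

\bibitem{prause-smirnov}
I.~Prause and S.~Smirnov, Quasisymmetric distortion spectrum, \emph{Bull. Lond. Math. Soc.} 43 (2011), 267--277.

\bibitem{semmes}
S.~Semmes, A counterexample in conformal welding concerning chord-arc curves, \emph{Ark. Mat.} 24 (1986), 141--158.

\bibitem{smirnov}
S.~Smirnov, Dimension of quasicircles, \emph{Acta Math.} 205 (2010), 189--197.

\bibitem{viklund-wang}
F.~Viklund and Y.~Wang, Interplay between Loewner and Dirichlet energies via conformal welding and flow-lines, \emph{Geom. Funct. Anal.} 30 (2020), 289--321.

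\end{thebibliography}

\end{document}
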